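\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\hV}{{\hat{\mathcal V}}}
\newcommand{\bt}{{\bar\tau}}
\newcommand{\ph}{{\bm\varphi}}
\newcommand{\cph}{{\check{\bm\varphi}}}
\newcommand{\Leb}{\mathrm{Leb}}

\title[The local limit theorem for suspension flows]
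{A short proof of the mixing local central limit theorem for suspension flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dolgopyat and N\'andori that lifts the
mixing local central limit theorem from a map to a suspension flow. One identity
and the uniqueness of Haar measure handle all its arithmetic cases, in every dimension.
We also show that the moderate deviation hypothesis is necessary in the form in which
the original proof uses it, and insufficient in the weaker form in which it is printed.
\end{abstract}

\maketitle

\section{Introduction}

Limit theorems for a chaotic flow are often proved for a return map and then
transferred to continuous time. For the local central limit theorem the transfer is
delicate. The number of returns before time $t$ fluctuates on the scale $\sqrt t$,
and the observable may be arithmetically related to the return time.
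Results of this kind include

(i) local limit theorems for Sinai billiard flows with finite \cite{DN16} and
infinite \cite{PT23} horizon;

(ii) local limit theorems for semiflows over Gibbs--Markov maps and expanding
interval maps \cite{AT20}, see also \cite{AN17};

(iii) abstract theorems that start from a local limit theorem for the base map,
due to Dolgopyat and N\'andori \cite{DN20} in the Gaussian case and to Melbourne, P\`ene
and Terhesiu \cite{MPT26} in the nonlattice stable case.

Our subject is the Gaussian theorem in (iii), \cite[Theorem 3.7]{DN20}.
Let $T$ preserve a Borel probability measure $\nu$ on a metric space $X$. Let
$\tau$ be a roof function with $\inf\tau>0$ and $\bt=\nu(\tau)<\infty$.
The suspension semiflow $\Phi^t$ acts on $\Omega=\{(x,s):0\le s<\tau(x)\}$ and preserves
$\mu=\nu\times\Leb/\bt$. For an observable $\ph$ on $\Omega$, put
$\cph(x)=\int_0^{\tau(x)}\ph(x,s)\,ds$. Informally, the theorem says that if
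$(\cph,\tau)$ satisfies the mixing local central limit theorem (MLCLT) and
a moderate deviation bound, then, after correction by a coboundary,
\[
\mu\Big(\omega\in\mathcal A:\ \Phi^t\omega\in\mathcal B,\
\int_0^t\ph(\Phi^u\omega)\,du\in W(t)+I\Big)
\sim \frac{\fg(W)}{\sqrt t}\,\mu(\mathcal A)\mu(\mathcal B)u_\cV(I)
\]
for suitable $W(t)$ with $W(t)/\sqrt t\to W$. Here $\fg$ is a Gaussian density and $u_\cV$ is the
Haar measure of a subgroup $\cV$ determined by the arithmetic of $(\cph,\tau)$.

The proof in \cite{DN20} replaces the test functions by indicators of rectangles and
then goes through the computation three times. The first pass treats a non-arithmetic pair.
The second cuts the sum over the number of returns into long blocks and applies Weyl's
theorem to each block. The third repeats this with sheared sets. The recent proof in \cite{MPT26}
follows the first pass and adds a separate argument to remove the coboundary.

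We use no rectangles, blocks or case distinctions. The quantity to be computed
is \emph{exactly} the integral of one fixed function against the renewal measure of the base map,
and this function absorbs the shear and all the coboundaries. Shifting the number of returns by one
hardly changes the Gaussian weights in the renewal measure. This forces the limit to be a Haar measure,
whatever the group is, and Fubini's theorem finishes the proof. Hypotheses {\bf(H1)}--{\bf(H3)} of \cite{DN20}
are not used. The dimension of $\ph$ plays no role, so we also obtain
\cite[Theorem 3.11]{DN20}, without its assumption that $\tau$ is bounded.

The tools are old. Unfolding a correlation function into a sum over returns is standard, see e.g.\
\cite{Po85}. We split this sum into a Riemann sum and a tail, as do \cite{DN16,AN17,DN20}
and classical multidimensional renewal theory \cite{D66}. The invariance argument
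is the textbook proof that a minimal rotation is uniquely ergodic \cite[Chapter 6]{W82},
applied to Gaussian weights. The simplification lies in how these are combined.

One hypothesis needs a correction. The moderate deviation bound {\bf(H7)} is printed in \cite{DN20}
for balls centered at $(0,t)$, but the proof there applies it to balls centered at $(W(t),t)$.
We assume the form that is applied, and call it {\bf(H7*)}. No case of the theorem is lost,
because {\bf(H7*)} follows from the conclusion. The change cannot be avoided,
because with the printed form the statement is false.

The paper is organized as follows. Section \ref{sec:statement} states the theorem, and
Sections \ref{ss:reduction}--\ref{ss:renewal} contain its whole proof. The rest concerns only
{\bf(H7*)}. We prove its necessity in Section \ref{ss:converse}, verify it for Young towers in
Section \ref{sec:towers}, and show in Section \ref{sec:example} that the printed form cannot replace it.

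\section{Local limit theorems for maps and flows}\label{sec:statement}

\subsection{Definitions}
We take $X$ to be separable; Remark \ref{rem:sep} removes this restriction.

\begin{notation}
We write $S_f(n,x)=\sum_{j<n}f(T^jx)$, often omitting $x$, and $\fg_\sigma$ for the density of
the normal law $N(0,\sigma)$. For a closed subgroup $V\subset\R^m$ with $\R^m/V$ compact,
$u_V$ is the Haar measure on $V$ of asymptotic density one. Equivalently, the average of the translates of
$u_V$ over $\R^m/V$ is Lebesgue measure. Points of $\R^{d+1}$ are written
$z=(z_1,z_2)\in\R^d\times\R$.
\end{notation}

\begin{definition}\label{def:map}
Let $f:X\to\R^m$ be square integrable. The pair $(T,f)$ \emph{satisfies the MLCLT} if
$f=g-\bm h+\bm h\circ T$ with $\bm h$ bounded and a.e.\ continuous, and there are a closed
cocompact subgroup $M\subset\R^m$, a coset $r\in\R^m/M$ and a positive definite matrix $\sigma$ such that
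\begin{multline}\label{eq:map}
n^{m/2}\int\fx(x)\,\fy(T^nx)\,\fz(S_g(n,x)-z)\,d\nu(x)\\
=\fg_\sigma\Big(\frac{z-n\nu(g)}{\sqrt n}\Big)\nu(\fx)\nu(\fy)u_M(\fz)+o(1)
\end{multline}
as $n\to\infty$, for all bounded continuous $\fx,\fy$ and all $\fz\in C_c(\R^m)$. For each $A$, the error is
required to be uniform over $z\in M+nr$ with $|z-n\nu(g)|\le A\sqrt n$.
\end{definition}

This is \cite[Definition 2.2]{DN20}. We attach the coset $r$ to the uncentered sums, which is
how it is used in \cite[Section 3.5]{DN20}.

Functions on $\Omega$ will be extended by zero to $X\times\R$. Such a function is \emph{admissible} if the
extension is bounded, measurable, $\nu\times\Leb$-a.e.\ continuous, and zero for large $s$.

\begin{definition}\label{def:flow}
Let $\ph:\Omega\to\R^d$. Let $H:\Omega\to\R^d$ be a.e.\ continuous on $\Omega$ and bounded on each set $\{s\le L\}$.
The pair $(\Phi,\ph)$ \emph{satisfies the MLCLT with data} $\cV,R,H,\Sigma$ if
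\begin{equation}\label{eq:flow}
I_t:=t^{d/2}\int\fX\cdot(\fY\circ\Phi^t)\cdot\fZ(\mathcal F_t)\,d\mu
\longrightarrow\fg_\Sigma(W)\,\mu(\fX)\mu(\fY)u_\cV(\fZ),
\end{equation}
where
\[
\mathcal F_t=\int_0^t\ph\circ\Phi^u\,du+H-H\circ\Phi^t-W(t).
\]
This must hold for all admissible $\fX,\fY$, all $\fZ\in C_c(\R^d)$, and along every sequence $t\to\infty$
with $W(t)\in\cV+tR$ and $W(t)/\sqrt t\to W$.
\end{definition}

\begin{remark}
Since all sequences are allowed, the convergence is uniform for $W$ in compact sets, as required in
\cite[Definition 3.1]{DN20}. The indicator of a rectangle $A\times I$ under the roof with
$\nu(\partial A)=0$ is admissible for any $\tau$. These are the test functions of
\cite[Remark 3.5]{DN20} and of the proof there. If $\tau$ is a.e.\ continuous, as is implicit in
that remark when it passes from rectangles to continuous functions, then every bounded continuous function on
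$\Omega\cap\{s\le L\}$ is admissible too.
\end{remark}

\subsection{Assumptions}
Put $f=(\cph,\tau):X\to\R^{d+1}$. We keep the labels of \cite{DN20}.
\begin{enumerate}
\item[{\bf(H4)}] $\mu(\ph)=0$.
\item[{\bf(H5)}] $\ph$ is bounded and a.e.\ continuous.
\item[{\bf(H6)}] $(T,f)$ satisfies the MLCLT.
\item[{\bf(H7*)}] For all $A,\rho>0$,
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\sup_{|v|\le A\sqrt t}\ t^{d/2}
\sum_{n:\,|n\bt-t|>K\sqrt t}\nu\big(|S_f(n)-(v,t)|\le\rho\big)=0.
\]
\end{enumerate}
The printed hypothesis {\bf(H7)} is the same condition for $v=0$ only.
From now on $g$, $\bm h=(h,h_\tau)$, $M$, $r$ and $\sigma$ are given by {\bf(H6)}, and $\sigma_{11}$
is the upper left $d\times d$ block of $\sigma$. By {\bf(H4)}, $\nu(g)=(0,\bt)$.

\subsection{MLCLT for the flow}
The \emph{linearized group} $\hV$ is the smallest closed subgroup of $\R^{d+1}$ containing $M$ and $r$.
We assume that for some $R\in\R^d$ and some closed subgroup $\cV\subset\R^d$,
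\begin{equation}\label{eq:group}
\hV=\ell^{-1}(\cV),\qquad\text{where }\ell(z)=z_1-z_2R.
\end{equation}
For $d=1$ this covers the three cases of \cite[Theorem 3.7]{DN20}:
\begin{enumerate}
\item[{\bf(A)}] $\hV=\R^2$, with $\cV=\R$ and $R=0$;
\item[{\bf(B)}] $\hV=a\Z\times\R$, with $\cV=a\Z$ and $R=0$;
\item[{\bf(C)}] $\hV=\{z:z_2-\alpha z_1\in\beta\Z\}$, with $\cV=\frac\beta\alpha\Z$ and $R=\frac1\alpha$.
\end{enumerate}
Define $\Gamma:\Omega\to\R^{d+1}$ by
\[
\Gamma(x,s)=\Big(\int_0^s\ph(x,u)\,du+h(x),\ s+h_\tau(x)\Big).
\]
It is bounded on each set $\{s\le L\}$. By {\bf(H5)}, Fubini's theorem and bounded convergence, it is a.e.\ continuous on $\Omega$.

\begin{theorem}[Dolgopyat--N\'andori]\label{thm:main}
Assume {\bf(H4)}--{\bf(H6)}, {\bf(H7*)} and \eqref{eq:group}. Then $(\Phi,\ph)$ satisfies the MLCLT with
data $\cV$, $R$, $H$ and $\Sigma=\sigma_{11}/\bt$, for every $H$ as in Definition \ref{def:flow} such that
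$H\equiv\ell\circ\Gamma \pmod{\cV}$.
\end{theorem}

In case {\bf(A)} one may take $H=0$. In cases {\bf(B)} and {\bf(C)}, $\ell\circ\Gamma$ is the function called
$H_B$, respectively $H_C$, in \cite{DN20}.

\begin{proposition}\label{prop:converse}
Assume {\bf(H4)}--{\bf(H6)} and \eqref{eq:group}. If the conclusion of Theorem \ref{thm:main} holds
for one such $H$, then {\bf(H7*)} holds.
\end{proposition}

\begin{remark}\label{rem:zero}
We allow $d=0$, that is, $f=\tau$. Then {\bf(H6)} and {\bf(H7*)} become hypotheses {\bf(H1)} and {\bf(H2)}
of \cite{DN20}, and \eqref{eq:group} reads $\hV=\R$. For a.e.\ continuous $\tau$, the theorem then says that $\Phi$ is
mixing, which is their hypothesis {\bf(H3)}.
\end{remark}

\section{From the base map to the flow}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:reduction}
Fix $\fX,\fY,\fZ$ and $W(t)$ as in Definition \ref{def:flow}. By \eqref{eq:group}, the point
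$p_t=(W(t),t)$ lies in $\hV$. For $0<K\le\infty$, define measures on $X\times X\times\R^{d+1}$ by
$U=\nu\times\nu\times u_\hV$ and
\[
U_{t,K}(F)=t^{d/2}\sum_{n\ge0:\ |n\bt-t|\le K\sqrt t}\ \int F\big(x,T^nx,S_g(n,x)-p_t\big)\,d\nu(x).
\]
Call $F(x,y,z)$ \emph{regular} if it is bounded, measurable, $U$-a.e.\ continuous, and zero for large $|z|$.
The next two lemmas do not use {\bf(H7*)}.

\begin{lemma}\label{lem:identity}
There is a regular function $F$, independent of $t$, such that
\[
I_t=\bt^{-1}\,U_{t,\infty}(F)\qquad\text{and}\qquad U(F)=\bt^2\mu(\fX)\mu(\fY)u_\cV(\fZ).
\]
\end{lemma}

\begin{lemma}\label{lem:renewal}
If $F$ is regular and $K<\infty$, then
\[
\lim_{t\to\infty}U_{t,K}(F)=\gamma_K\,U(F),\qquad\text{where }
\gamma_K=\frac1\bt\int_{-K}^K\fg_{\sigma/\bt}(W,u)\,du.
\]
\end{lemma}

Take $F$ from Lemma \ref{lem:identity}. It is bounded and vanishes for large $|z|$, and
$|S_g-S_f|\le2\|\bm h\|_\infty$. So {\bf(H7*)} with $v=W(t)$ gives
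\[
\lim_{K\to\infty}\limsup_{t\to\infty}|U_{t,\infty}(F)-U_{t,K}(F)|=0.
\]
The first marginal of $\fg_{\sigma/\bt}$ is $\fg_\Sigma$, so $\gamma_K\to\fg_\Sigma(W)/\bt$. Hence
$I_t\to\bt^{-2}\fg_\Sigma(W)U(F)$, which is \eqref{eq:flow}. \qed

\subsection{Proof of Lemma \ref{lem:identity}}
The function $k=H-\ell\circ\Gamma$ takes values in $\cV$. Put
\begin{equation}\label{eq:F}
F(x,y,z)=\int_\R\fX(x,s)\,\fY(y,s')\,\fZ\big(\ell(z)+k(x,s)-k(y,s')\big)\,ds,
\end{equation}
where $s'=s+h_\tau(x)-h_\tau(y)-z_2$.

Let $(x,s)\in\Omega$, and substitute $y=T^nx$ and $z=S_g(n,x)-p_t$. Then $s'=s+t-S_\tau(n,x)$.
Exactly one $n\ge0$ gives $(y,s')\in\Omega$, and for the others $\fY(y,s')=0$. For this $n$ we have
$\Phi^t(x,s)=(y,s')$ and
\[
\Big(\int_0^t\ph(\Phi^u(x,s))\,du,\ t\Big)+\Gamma(x,s)-\Gamma(y,s')=S_g(n,x).
\]
Subtracting $p_t$ and applying $\ell$, we get $\mathcal F_t(x,s)=\ell(z)+k(x,s)-k(y,s')$.
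So the integrand of \eqref{eq:F}, summed over $n$, is the integrand of \eqref{eq:flow}.
Integration against $\mu=\nu\times\Leb/\bt$ gives the first formula.

The shear $z\mapsto(\ell(z),z_2)$ preserves volume, so by \eqref{eq:group} it carries $u_\hV$ to
$u_\cV\times\Leb$. In the integral $U(F)$, change the variable $z_2$ to $s'$ and integrate over $\ell(z)$ first.
Since $k\in\cV$, this inner integral is $u_\cV(\fZ)$. The integrals over $(x,s)$ and $(y,s')$ then give
$\bt\mu(\fX)$ and $\bt\mu(\fY)$. This is the second formula.

It remains to see that $F$ is regular. Where the integrand is nonzero, $s$ and $s'$ are bounded,
hence so are $z_2$, $k$ and $\ell(z)$. Thus $F$ is bounded and vanishes for large $|z|$.
By Fubini's theorem, a.e.\ $x$ has the following property: $h_\tau$ is continuous at $x$, and for a.e.\ $s$
the functions $\fX$, $\fY$ and (on $\Omega$) $k$ are continuous at $(x,s)$.
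If $x$ and $y$ have this property, then $F$ is continuous at $(x,y,z)$ for every $z$, by bounded convergence. \qed

\subsection{Proof of Lemma \ref{lem:renewal}}\label{ss:renewal}
First let $F=\fx(x)\fy(y)\fz(z)$, with factors as in Definition \ref{def:map}. Put
$\fz_\theta=\fz(\cdot+\theta)$ and $Z(\theta)=u_M(\fz_\theta)$. Then $Z$ is a continuous function on the compact group
$G=\hV/M$. Consider the measure on $G$
\[
\pi_t=\sum_{n\in\Z}a_t(n)\,\delta_{nr-p_t},\qquad
a_t(n)=\frac1{\sqrt t}\,q\Big(\frac{t-n\bt}{\sqrt t}\Big),
\]
where $q(u)=\fg_{\sigma/\bt}(W,u)1_{\{|u|\le K\}}$.

For $|n\bt-t|\le K\sqrt t$, choose $z\in M+nr$ such that $\theta=z-p_t$ lies in a fixed compact set, and apply
\eqref{eq:map} to $\fz_\theta$. The error is uniform in $\theta$, because the functions $\fz_\theta$ are supported in one
compact set and form a compact family in the uniform norm. Uniformly in these $n$,
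\[
\frac tn\to\bt\qquad\text{and}\qquad
\frac{z-n\nu(g)}{\sqrt n}=\sqrt\bt\,\Big(W,\frac{t-n\bt}{\sqrt t}\Big)+o(1).
\]
Since $\bt^{(d+1)/2}\fg_\sigma(\sqrt\bt\,\cdot)=\fg_{\sigma/\bt}$, the contribution of $n$ to $U_{t,K}(F)$ is
\[
\nu(\fx)\nu(\fy)\,a_t(n)Z(nr-p_t)+o(t^{-1/2}).
\]
There are $O(\sqrt t)$ terms, so
\begin{equation}\label{eq:pi}
U_{t,K}(F)=\nu(\fx)\nu(\fy)\,\pi_t(Z)+o(1).
\end{equation}

The mass of $\pi_t$ is a Riemann sum and tends to $\gamma_K$. Since $q$ is unimodal, translation by $r$ changes
$\pi_t$ in total variation by at most
\[
\sum_n|a_t(n)-a_t(n-1)|\le2t^{-1/2}\max q\longrightarrow0.
\]
So every weak limit point of $\pi_t$ is invariant under $r$. As $r$ generates a dense subgroup of $G$,
it follows that $\pi_t\to\gamma_Km_G$, where $m_G$ is the Haar probability measure. The $m_G$-average of the translates of $u_M$
is an invariant measure on $\hV$ of density one, so $m_G(Z)=u_\hV(\fz)$. By \eqref{eq:pi}, the lemma holds for products.

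Products determine weak convergence, as we now recall. Given a regular $F$, multiply all the measures by a
nonnegative cutoff in $C_c(\R^{d+1})$ which equals $1$ wherever $F\ne0$. The resulting finite measures converge on the algebra
spanned by products of bounded continuous functions. By separability, any open set $O$ is a countable union of sets
$\{F_i=1\}$, where the $F_i$ are products and $0\le F_i\le1_O$. The functions $1-\prod_{i\le j}(1-F_i)$ belong to the algebra and increase to $1_O$.
Hence the cut off measures satisfy $\liminf U_{t,K}(O)\ge U(O)$, and their total masses converge.
By the Portmanteau theorem \cite[Section 2]{B99}, they converge on every bounded $U$-a.e.\ continuous function, in
particular on $F$. \qed

\begin{remark}\label{rem:sep}
Only the last paragraph used separability, and it can be avoided for the function \eqref{eq:F}. At its
continuity points, a bounded function $\psi$ is the common limit as $j\to\infty$ of its Lipschitz envelopes
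$\inf_b(\psi(b)+j\operatorname{dist}(\cdot,b))$ and $\sup_b(\psi(b)-j\operatorname{dist}(\cdot,b))$.
Form these envelopes for $h_\tau$, $\fX$, $\fY$ and the coordinates of $k$ on $\Omega\cap\{s\le L\}$, $L$ large, and restrict them to rational heights $s$.
This countable family of continuous functions generates a separable pseudometric on $X$. For it the listed functions keep their
continuity points, so $F$ is still regular and the last paragraph applies.
\end{remark}

\subsection{Proof of Proposition \ref{prop:converse}}\label{ss:converse}
Suppose that {\bf(H7*)} fails. Then the expression in it stays bounded away from zero along a sequence with
$t\to\infty$, $K\to\infty$ and $v/\sqrt t\to W$. Let $\delta=\inf\tau$. Cover $[t-\rho,t+\rho]$ by a bounded number of intervals of length $\delta$,
keep the one that contributes most, and rename its midpoint $t$. Choose $W(t)\in\cV+tR$ at bounded distance from $v$.
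We obtain $\eps,\rho'>0$ such that, for each fixed $K$ and all large $t$ in the sequence,
\[
t^{d/2}\sum_{|n\bt-t|>K\sqrt t}\nu\big(|S_\cph(n)-W(t)|\le\rho',\ |S_\tau(n)-t|\le\delta/2\big)\ge\eps.
\]
Take $\fX=\fY=1_{\{0\le s<\delta\}}$, and let $\fZ\ge0$ equal $1$ on a large ball. Then the function \eqref{eq:F} is nonnegative, and
$F(x,T^nx,S_g(n,x)-p_t)\ge\delta/2$ on the event just displayed. Thus
$U_{t,\infty}(F)\ge U_{t,K}(F)+\eps\delta/2$. Let $t\to\infty$ and then $K\to\infty$. By the two lemmas,
$\liminf I_t$ exceeds the right side of \eqref{eq:flow} by at least $\eps\delta/(2\bt)$. \qed

\section{Young towers}\label{sec:towers}

\subsection{Setup and result}
We check {\bf(H7*)} in the setting of \cite[Theorem 4.1]{DN20}, on which the applications to towers there are based.
Thus $d=1$ and $T$ is the return map to the base of an expanding Young tower. Let $\|\cdot\|_\varkappa$ be the norm of the
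Banach algebra $C_\varkappa$ of bounded functions on $X$ that are Lipschitz for the metric $\varkappa^{\operatorname{sep}}$, where
$\operatorname{sep}$ is the separation time. We use the following features of that setting. The map $T$ has
inverse branches $y_j:X\to X_j$ with Jacobians $J_j$ and return times $N_j$, and for some $\varkappa,\eps\in(0,1)$,
\begin{equation}\label{eq:tower}
\|J_j\|_\varkappa\le C\nu(X_j),\qquad\|f\circ y_j\|_\varkappa\le CN_j,\qquad\sum_j\nu(X_j)N_j^{2+\eps}<\infty.
\end{equation}

\begin{proposition}\label{prop:tower}
In this setting, {\bf(H4)} and {\bf(H6)} imply {\bf(H7*)}.
\end{proposition}

The proof is a finite variance version of the Fourier argument in \cite{MT22}. A single estimate replaces
Lemmas 4.9--4.11 and the five ranges of summation in \cite[Section 4.3]{DN20}.

\subsection{Proof of Proposition \ref{prop:tower}}
Put $\bar f=f-\nu(f)$. We show that
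\begin{equation}\label{eq:lld}
\nu\big(|S_{\bar f}(n)-z|\le\rho\big)\le C|z|^{-2}\qquad\text{for all $n$ and all $z\ne0$}.
\end{equation}
With $z=(v,t-n\bt)$, this bounds the expression in {\bf(H7*)} by
\[
C\sqrt t\sum_{|n\bt-t|>K\sqrt t}(n\bt-t)^{-2}=O(1/K).
\]

Let $P_\xi\psi=\sum_jJ_j\,e^{i\langle\xi,\bar f\circ y_j\rangle}\,\psi\circ y_j$ act on $C_{\varkappa^\eps}$.
Since $|e^{ia}-e^{ib}|\le2|a-b|^\eps$, the exponential has norm $O(N_j^\eps)$ for $|\xi|\le1$. By \eqref{eq:tower},
the series can be differentiated twice term by term, so $\xi\mapsto P_\xi$ is $C^2$. The operator $P_0$ has the simple
eigenvalue $1$, and the rest of its spectrum lies in a disc of radius less than one \cite[Section 1]{AD01}. By perturbation theory, on a small disc $D$ about $0$,
\[
\phi_n(\xi):=\nu\big(e^{i\langle\xi,S_{\bar f}(n)\rangle}\big)=\nu(P_\xi^n1)=b(\xi)\lambda(\xi)^n+\eta_n(\xi),
\]
where $b,\lambda\in C^2$, $b(0)=\lambda(0)=1$, and $\eta_n\to0$ in $C^2$. Hypothesis {\bf(H6)} implies the central limit theorem with
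covariance $\sigma$, so $\nabla\lambda(0)=0$ and the Hessian of $\lambda$ at $0$ is $-\sigma$. After shrinking $D$, we have
$|\lambda(\xi)|\le e^{-c|\xi|^2}$ and $|\nabla\lambda(\xi)|\le C|\xi|$. Hence $\phi_n$ and its first two derivatives are bounded by
\[
C+C(n+n^2|\xi|^2)e^{-cn|\xi|^2},
\]
whose integral over $D\subset\R^2$ is bounded uniformly in $n$.

Choose $\hat\chi\in C_c^\infty(D)$ such that $\chi(z)=\int\hat\chi(\xi)e^{i\langle\xi,z\rangle}d\xi\ge1_{\{|z|\le\rho\}}$.
A large multiple of the convolution square of a narrow even bump will do. Integrating by parts twice,
\[
\nu\big(|S_{\bar f}(n)-z|\le\rho\big)\le\int\hat\chi(\xi)\phi_n(\xi)e^{-i\langle\xi,z\rangle}d\xi
\le\frac{\|\Delta(\hat\chi\phi_n)\|_{L^1}}{|z|^2}.
\]
This proves \eqref{eq:lld}. \qed

\section{An example}\label{sec:example}

\begin{proposition}
There is a system with $d=1$, in case {\bf(A)}, which satisfies {\bf(H1)}--{\bf(H6)} and the printed hypothesis
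{\bf(H7)}, but not the conclusion of Theorem \ref{thm:main}.
\end{proposition}

The example is a random walk with rare long stretches on which the noise is switched off. On these stretches the
first coordinate drifts slowly, so they are hardly seen from $v=0$.

\subsection{Construction}
Consider the Markov chain on the pairs $(L,i)$ with $L\in\{1,2,4,\dots\}$ and $0\le i\le2L$. It moves from $(L,i)$ to $(L,i+1)$ if $i<2L$.
From $(L,2L)$ it starts a new cycle at $(L',0)$, with probability proportional to $(L')^{-3/2}$.
The chain is irreducible, aperiodic and positive recurrent, and the stationary mass of $(L,i)$ is $cL^{-3/2}$.
Let $(L_n,i_n)_{n\ge0}$ be the stationary chain, and put
\[
b_n=\min(i_n,2L_n-i_n),\qquad e_n=1+b_n-b_{n+1}\in\{0,1,2\}.
\]
Let $\xi_{n,1},\xi_{n,2}$ be uniform on $[-1,1]\times[0,1]$, independent of each other and of the chain.
Let $T$ be the shift on the space $X$ of sequences $(L_n,i_n,\xi_{n,1},\xi_{n,2})_{n\ge0}$, with the product topology, and let $\nu$ be their law.
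Then $T$ is mixing. Define
\[
f=(\cph,\tau)=\Big(\frac{b_1}{\sqrt{L_1}}-\frac{b_0}{\sqrt{L_0}},\ 1\Big)+\sum_{j=1}^{e_0}\xi_{0,j},
\qquad\ph(x,s)=\frac{\cph(x)}{\tau(x)}.
\]
The function $f$ is bounded and continuous, and $1\le\tau\le3$. Summing over a cycle shows that $\nu(f)=(0,3/2)$.
So {\bf(H4)} and {\bf(H5)} hold. Given the chain, $S_f(n)$ equals $(D_n,n)$ plus a sum of $m_n$ independent copies of $\xi_{0,1}$, where
\[
D_n=\frac{b_n}{\sqrt{L_n}}-\frac{b_0}{\sqrt{L_0}},\qquad m_n=n+b_0-b_n.
\]
By stationarity, the sequences $D_n$ and $m_n-n$ are tight.

\subsection{The hypotheses hold}
We check {\bf(H6)} with $g=f$, $M=\R^2$ and $\sigma$ the covariance of $\xi_{0,1}$. Let $(z_n-n\nu(f))/\sqrt n\to w$.
As at the end of Section \ref{ss:renewal}, we may assume that $\fx$ and $\fy$ depend on finitely many coordinates.
Let $Y_n$ be the conditional expectation of $n\,\fz(S_f(n)-z_n)$, given the chain and the boundedly many $\xi$'s that enter $\fx$ and $\fy\circ T^n$.
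Normalized sums of independent uniform variables have densities that converge uniformly to the Gaussian density
\cite[Chapter VII]{P75}. With tightness, this gives $Y_n\to\fg_\sigma(w)\Leb(\fz)$ in probability.
It also gives $Y_n=O(1)$ if $m_n\ge n/3$. If $m_n<n/3$ and $n$ is large, then $Y_n=0$, because $S_\tau(n)\le n+m_n$.
Bounded convergence and the mixing of $T$ now yield \eqref{eq:map}. The same argument for $\tau$ alone gives {\bf(H1)} with $M=\R$.

Fix $\rho$. For large $t$, at most $2\rho+1$ indices $n$ satisfy $|S_\tau(n)-t|\le\rho$, and they lie in $[t/4,2t]$.
Let $E$ be the event that one of them has $|n\bt-t|>K\sqrt t$. Since $S_\tau(n)$ increases with $n$ and
$(S_\tau(n)-n\bt)/\sqrt n$ is tight,
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\nu(E)=0.
\]
This proves {\bf(H2)}, and {\bf(H3)} follows by Remark \ref{rem:zero}.

For {\bf(H7)}, condition on the chain and on the second coordinates of the $\xi$'s. This determines $E$ and the indices above.
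A sum of $m\ge1$ independent uniform variables on $[-1,1]$ has a symmetric unimodal density bounded by $C/\sqrt m$.
So the conditional probability that $|S_\cph(n)|\le\rho$ is at most $C/(1+|D_n|+\sqrt{m_n})$. Moreover,
\[
D_n+\sqrt{m_n}\ \ge\ \frac{b_n-b_0}{\sqrt{L_n}}=\frac{n-m_n}{\sqrt{L_n}}.
\]
This is clear if $L_0=L_n$. Otherwise the first cycle ended before time $n$, so $m_n\ge b_0$, and
$b_0/\sqrt{L_0}\le\sqrt{b_0}\le\sqrt{m_n}$.

Let $B\ge2$. Considering $m_n\ge n/2$ and $m_n<n/2$ separately, we see that the conditional probability is at most $C\sqrt{B/t}$ whenever $L_n\le Bt$.
A cycle with $L>Bt$ that meets $[0,2t]$ contains time $0$ or time $\lfloor2t\rfloor$. This has probability at most
$2\nu(L_0>Bt)\le C/\sqrt{Bt}$. Therefore
\[
\sqrt t\sum_{|n\bt-t|>K\sqrt t}\nu\big(|S_f(n)-(0,t)|\le\rho\big)\le C\sqrt B\,\nu(E)+\frac C{\sqrt B}.
\]
Letting $t$, $K$ and $B$ tend to infinity in this order proves {\bf(H7)}.

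\subsection{The conclusion fails}
Let $t$ be a power of $2$, and put $n=t$. The event $\{L_0=2t,\ i_0\le t\}$ has probability at least $c'/\sqrt t$.
On this event $m_n=0$ and $S_f(n)=(\sqrt{t/2},\,t)$, while $|n\bt-t|=t/2$. So {\bf(H7*)} fails at $v=\sqrt{t/2}$.
By Proposition \ref{prop:converse}, the conclusion of Theorem \ref{thm:main} fails as well. \qed

\end{document}
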